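\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}

\title{Convex combinations of order zero maps and the Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Castillejos's theorem that a $C^*$-algebra is approximately finite dimensional if its completely positive approximations can be built from convex combinations of boundedly many contractive order zero maps. The only tools are the Schwarz inequality and elementary spectral theory.
\end{abstract}

\maketitle

\section{Introduction}

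By theorems of Choi and Effros \cite{CE} and Kirchberg \cite{Kir}, a $C^*$-algebra $A$ is nuclear exactly when its identity map is a point-norm limit of compositions
$$
A\stackrel{\psi}{\longrightarrow}F\stackrel{\varphi}{\longrightarrow}A
$$
of completely positive contractions, with $F$ finite dimensional. Splitting $\varphi$ into a bounded number of order zero maps leads to the decomposition rank \cite{KW} and the nuclear dimension \cite{WZ-dim}. Winter showed that a single order zero map suffices only when $A$ is approximately finite dimensional, or AF \cite[Theorem 3.4]{Win}. In the other direction, Hirshberg, Kirchberg and White proved that for every nuclear $C^*$-algebra one can choose $\varphi$ to be a convex combination of contractive order zero maps, with no control on their number \cite[Theorem 1.4]{HKW}. Following a suggestion of Winter, Castillejos \cite{Cas} studied what happens when this number stays bounded, and proved that $A$ must then be AF (see also \cite[Remark 3.3]{BCW}).

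The proof in \cite{Cas}, the only one we are aware of, starts by reducing to separable algebras and fixed coefficients. It then compresses the approximations by projections obtained from \cite{KW}, and works in a sequence algebra and a multiplier algebra to show that all the compressed summands are close to $^*$-homomorphisms. A second approximation, accurate on the minimal projections coming from the first, allows all summands but one to be discarded. The case of one summand is quoted from \cite{Win}.

In this note we prove the same theorem (Theorem \ref{main}) from a single approximation, without any of these steps. One identity shows that the summand with the largest coefficient is by itself a good approximation, and at the same time that it almost preserves the squares of the relevant elements. We then replace this summand by a $^*$-homomorphism, one matrix block at a time (Lemma \ref{rounding}). The argument does not distinguish between unital and non-unital algebras, or between separable and non-separable ones. It uses neither the structure theorem for order zero maps nor Winter's theorem, which it recovers as a special case.

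Several ingredients have earlier sources. The plan of using extremality to keep just one summand is due to Castillejos, who applies it to units and projections. Our identity is a quantitative form of the classical argument, by the Kadison--Schwarz inequality, that homomorphisms are extreme among positive maps (\textit{cf}.\@ \cite{Sto}). Approximating $a$ and $a^2$ together in order to control multiplicativity is a standard device, used for example in \cite[Section 3]{KW}. The origins of the two lemmas are indicated where they are stated.

\section{Preliminaries}

We abbreviate completely positive and contractive to CPC. A CPC map $\varphi$ has \emph{order zero} if $\varphi(x)\varphi(y)=0$ whenever $x$ and $y$ are positive and $xy=0$. We write $\sigma(h)$ for the spectrum of $h$, and we do not require $^*$-homomorphisms to be unital or injective.

\begin{definition}\label{AF}
We call a $C^*$-algebra $A$ \emph{AF} if, given a finite set $\mathfrak F\subset A$ and $\varepsilon>0$, some finite dimensional $C^*$-subalgebra $B\subset A$ satisfies $\dist(a,B)<\varepsilon$ for each $a\in\mathfrak F$.
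\end{definition}

This is the convention of \cite{Cas}. For separable algebras it agrees with the definition by inductive limits \cite[Theorem 2.2]{Bra}.

The one result on completely positive maps that we need is the Schwarz inequality \cite[Proposition 1.5.7]{BO}: every CPC map $\varphi$ between $C^*$-algebras, unital or not, satisfies
\begin{equation}\label{schwarz}
\varphi(x)\varphi(x)^*\leq\varphi(xx^*)
\end{equation}
for all $x$ in its domain. In particular, $\varphi(x^2)-\varphi(x)^2\geq0$ when $x$ is self-adjoint.

Our first lemma is a well known consequence of the structure theory of order zero maps \cite{Wol,Win,WZ-oz}. For finite dimensional domains it can be checked directly.

\begin{lemma}\label{product}
Let $\varphi:F\longrightarrow A$ be a CPC order zero map between $C^*$-algebras, with $F$ finite dimensional, and set $h=\varphi(1_F)$. Then
$$
\varphi(x)\varphi(y)=h\varphi(xy)
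$$
for all $x,y\in F$. In particular, $h$ commutes with $\varphi(F)$.
\end{lemma}

\begin{proof}
Since $F$ is spanned by its projections, we may assume that $x=p$ is a projection and that $\|y\|\leq1$. Put $q=1_F-p$. By \eqref{schwarz},
$$
\varphi(qy)\varphi(qy)^*\leq\varphi(qyy^*q)\leq\varphi(q).
$$
Multiplying on the left and right by $\varphi(p)$ and using $\varphi(p)\varphi(q)=0$, we get $\varphi(p)\varphi(qy)=0$. By symmetry, $\varphi(q)\varphi(py)=0$. Hence
$$
\varphi(p)\varphi(y)=\varphi(p)\varphi(py)=h\varphi(py).
$$
For the last assertion, take $y=1_F$.
\end{proof}

An order zero map for which $\varphi(1_F)$ is almost a projection is close in norm to a $^*$-homomorphism \cite[Proposition 3.2(c)]{Win}. The next lemma is a pointwise version of this fact, with no hypothesis on $\varphi(1_F)$. The first case of its proof is the usual functional calculus argument. The second shows that any matrix block on which that argument fails can be discarded.

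\begin{lemma}\label{rounding}
Let $\varphi:F\longrightarrow A$ be a CPC order zero map between $C^*$-algebras, with $F$ finite dimensional. Then there is a $^*$-homomorphism $\pi:F\longrightarrow C^*(\varphi(F))\subset A$ such that
\begin{equation}\label{round}
\|\varphi(x)-\pi(x)\|^2\leq4\,\|\varphi(x^2)-\varphi(x)^2\|
\end{equation}
for all self-adjoint $x\in F$.
\end{lemma}

\begin{proof}
By Lemma \ref{product}, the images of the matrix blocks of $F$ generate mutually orthogonal $C^*$-subalgebras of $A$. If $\pi$ has been constructed on each block, the sum of these maps is therefore a $^*$-homomorphism, and each side of \eqref{round} is the maximum of the corresponding quantities over the blocks. So we may assume that $F$ is a full matrix algebra.

Let $C$ be the $C^*$-algebra generated by $\varphi(F)$ and $1$ in the unitisation of $A$. By Lemma \ref{product}, the positive contraction $h=\varphi(1_F)$ is central in $C$, and
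\begin{equation}\label{defect}
\varphi(x^2)-\varphi(x)^2=(1-h)\varphi(x^2).
\end{equation}

\emph{Case 1: $\frac12\notin\sigma(h)$.} Define a continuous function $g$ on $\sigma(h)\subset[0,1]$ by $g(t)=0$ for $t<\frac12$ and $g(t)=1/t$ for $t>\frac12$. It satisfies
$$
t\,g(t)^2=g(t)\qquad\text{and}\qquad t\,(1-g(t))^2\leq1-t.
$$
Set $\pi(x)=g(h)\varphi(x)\in C^*(\varphi(F))$. This map is linear and preserves adjoints, and by Lemma \ref{product} we have $\pi(x)\pi(y)=g(h)^2h\varphi(xy)=\pi(xy)$. If $x$ is self-adjoint, then $\varphi(x^2)$ is positive and commutes with $h$, so
$$
(\varphi(x)-\pi(x))^2=(1-g(h))^2h\,\varphi(x^2)\leq(1-h)\varphi(x^2).
$$
Together with \eqref{defect}, this gives \eqref{round}.

\emph{Case 2: $\frac12\in\sigma(h)$.} We show that $\pi=0$ works. The element $1-2h$ is central and not invertible in $C$, so it generates a proper closed ideal $J$. The quotient map $Q:C\longrightarrow C/J$ sends $h$ to $\frac12$. Hence, by Lemma \ref{product}, $\rho=2\,Q\circ\varphi$ is a unital $^*$-homomorphism from $F$ to the non-zero algebra $C/J$. As $F$ is simple, $\rho$ is isometric. For self-adjoint $x$ we obtain
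$$
\|\varphi(x)\|^2\leq\|x^2\|=\|\rho(x^2)\|=4\,\bigl\|Q\bigl((1-h)\varphi(x^2)\bigr)\bigr\|\leq4\,\|(1-h)\varphi(x^2)\|,
$$
and \eqref{round} again follows from \eqref{defect}.
\end{proof}

\section{The Main Result}

We now apply Lemma \ref{rounding} to the summand with the largest coefficient. Both of the estimates needed for this come from the identity \eqref{variance} below.

\begin{theorem}[Castillejos \cite{Cas}]\label{main}
Let $A$ be a $C^*$-algebra and let $n\in\mathbb N$. Assume that for each finite set $\mathfrak G\subset A$ and each $\delta>0$ there are a finite dimensional $C^*$-algebra $F$, a CPC map $\psi:A\longrightarrow F$ and a convex combination $\varphi=\sum_{k=1}^n\lambda_k\varphi_k$ of CPC order zero maps $\varphi_k:F\longrightarrow A$ with
$$
\|\varphi\psi(b)-b\|<\delta
$$
for all $b\in\mathfrak G$. Then $A$ is an AF-algebra.
\end{theorem}

\begin{proof}
Fix a finite set $\mathfrak F\subset A$ and $\varepsilon>0$. As $A$ is spanned by its self-adjoint contractions, we may assume that $\mathfrak F$ consists of such elements. Apply the hypothesis with
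$$
\mathfrak G=\mathfrak F\cup\{a^2:a\in\mathfrak F\}\qquad\text{and}\qquad\delta=\frac{\varepsilon^2}{27n},
$$
and number the summands so that $\lambda_1\geq1/n$. Let $\pi:F\longrightarrow A$ be the $^*$-homomorphism that Lemma \ref{rounding} provides for $\varphi_1$.

Let $a\in\mathfrak F$ and put $x=\psi(a)$, which is self-adjoint. Expanding the squares and using $\sum_k\lambda_k=1$, we find
\begin{equation}\label{variance}
\sum_{k=1}^n\lambda_k\bigl(a-\varphi_k(x)\bigr)^2+\sum_{k=1}^n\lambda_k\bigl(\varphi_k(x^2)-\varphi_k(x)^2\bigr)
=\varphi(x^2)-a\varphi(x)-\varphi(x)a+a^2.
\end{equation}
By \eqref{schwarz} we have $x^2\leq\psi(a^2)$, so the right hand side is at most
$$
\bigl(\varphi\psi(a^2)-a^2\bigr)+a\bigl(a-\varphi\psi(a)\bigr)+\bigl(a-\varphi\psi(a)\bigr)a,
$$
an element of norm less than $3\delta$. Every term on the left of \eqref{variance} is positive, again by \eqref{schwarz}, and so has norm less than $3\delta$ as well. The two terms with $k=1$ give
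$$
\|a-\varphi_1(x)\|^2<3n\delta\qquad\text{and}\qquad\|\varphi_1(x^2)-\varphi_1(x)^2\|<3n\delta.
$$
It now follows from \eqref{round} that
\begin{equation}\label{final}
\|a-\pi(x)\|\leq\|a-\varphi_1(x)\|+\|\varphi_1(x)-\pi(x)\|<3\sqrt{3n\delta}.
\end{equation}
The last quantity equals $\varepsilon$. Thus the finite dimensional $C^*$-subalgebra $\pi(F)\subset A$ satisfies $\dist(a,\pi(F))<\varepsilon$ for every $a\in\mathfrak F$.
\end{proof}

\begin{remark}
The proof uses the order zero condition only for $\varphi_1$, and the bound on the number of summands only through $\lambda_1\geq1/n$. The conclusion therefore holds as soon as one order zero summand has its coefficient bounded away from zero. The other summands may be arbitrary CPC maps, and there may be any number of them.
\end{remark}

\begin{remark}
Estimate \eqref{final} also gives a lower bound for the number of summands in the approximations of \cite{HKW}. If $A$ is not AF, choose a finite set $\mathfrak F$ of self-adjoint contractions and an $\varepsilon>0$ for which the condition in Definition \ref{AF} fails. Then, for every $\delta>0$, an approximation within $\delta$ on $\mathfrak F\cup\{a^2:a\in\mathfrak F\}$ of the form in Theorem \ref{main} must have more than $\varepsilon^2/(27\delta)$ summands.
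\end{remark}

\end{document}
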